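# Which subsets of a Euclidean building lie in an apartment?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Appenzeller, Hébert and Lytchak proved that a convex subset of a complete Euclidean building lies in an apartment if it is isometric to a convex subset of a Euclidean space. We weaken all three hypotheses. "Isometric" can be replaced by "homeomorphic". Convexity can be replaced by a test on $n+2$ points at a time, where $n$ is the dimension of the building. Without completeness, we determine exactly which flat convex sets lie in apartments. As an application, we bound the Helly number of every Euclidean or spherical building and compute it in the open spherical cases $D_n$ and $E_6$.

## 1. Introduction

A convex subset of a CAT(0) space is *flat* if it is isometric to a convex subset of a Euclidean space. A *flat* is a subset isometric to some $\mathbb R^k$.

### Previous results

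Appenzeller, Hébert and Lytchak [AHL, Theorem 1.1] proved that every flat convex subset $C$ of a **complete** Euclidean building lies in an apartment of the maximal atlas. The tangent apartment at one point of $C$ can also be prescribed. Earlier cases appear in [KL], [BL] and [AB, Theorem 11.53]. The theorem fails in incomplete buildings, and [AHL, Remark 1.1] leaves open when a complete flat convex subset of such a building lies in an apartment.

For non-convex sets, Huang and Kaveh [HK, Problem 6.4] asked for sharp bounds on the *Helly number* of a building. This is the least $h$ such that a finite family of simplices lies in an apartment whenever every subfamily of at most $h$ members does. The following was known.

- The Helly number is $n+2$ for the spherical building of $\mathrm{GL}_{n+1}$ (Klyachko [Kly]).
- It is $n+2$ for the Bruhat–Tits building of $\mathrm{PGL}_{n+1}$ over a discretely valued field (Kashyap, Kaveh, Manon and Tsvelikhovskiy [KKMT]).
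- It is at most $n+2$ for the spherical building of a complex almost simple group of rank $n$ (Tsvelikhovskiy [Ts]). Equality holds except possibly in types $D_n$ and $E_6$, where [Ts] leaves the two values $n+1$ and $n+2$.

### Definitions

Let $X$ be a Euclidean building of dimension $n\ge1$ in the sense of Tits and Parreau [Par]. It need not be discrete, thick or complete. Unless stated otherwise, it carries its maximal atlas.

The model space is a Euclidean vector space $V$ with a finite reflection group $W$. The *charts* $V\to X$ are stable under precomposition with $W\ltimes V$. We assume that $W$ fixes no nonzero vector. This loses nothing, since a factor $\mathbb R^m$ is a building for the group $\{\pm1\}^m$.

A *root* is a linear form on $V$ of norm one whose kernel is a reflecting hyperplane. For nonempty $K\subset V$ put
$$K^\#=\{p\in V:\text{ for every root }\alpha\text{ there is }q\in K\text{ with }\alpha(p)\le\alpha(q)\}.$$

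A *partial chart* is a map $f:K\to X$, with $K\subset V$ nonempty and convex, which agrees with some chart on each finite subset of $K$. It is an isometric embedding, and it extends uniquely to a partial chart on $K^\#$ (Lemma 3.2).

A root $\alpha$ is *incomplete* if, for some chart $g$, the wall tree of $g(\ker\alpha)$ is not complete. Wall trees are recalled in Section 2. By a theorem of Struyve [Str, Main Result 2], $X$ is complete if and only if no root is incomplete.

### New results

**Theorem A.** *Let $S\subset X$ be any nonempty subset, and let $C$ be its convex hull. The following are equivalent.*

*(a) $C$ is flat.*

*(b) Every point of $C$ has a neighbourhood in $C$ homeomorphic to a convex subset of some Euclidean space.*

*(c) Geodesics in $C$ do not branch: there are no points $y\ne p$ and $q\neq q'$ in $C$ with $p\in[y,q]\cap[y,q']$ and $d(p,q)=d(p,q')$.*

*(d) Every subset of $S$ with at most $n+2$ points lies in an apartment.*

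*(e) $C$ is the image of a partial chart.*

**Theorem B.**

*(1) Every partial chart extends to one whose image is a maximal flat convex subset of $X$. The domain of any such extension is an open polyhedron*
$$\{p\in V:\alpha(p)<c_\alpha\text{ for all }\alpha\in\Psi\},$$
*where $\Psi$ is a possibly empty set of incomplete roots and $c_\alpha\in\mathbb R$.*

*(2) Let $K\subset V$ be nonempty and convex. Every partial chart $K\to X$ has its image in an apartment if and only if every incomplete root that is bounded above on $K$ attains its supremum on $K$.*

*(3) The image of a given partial chart $f:K\to X$ lies in an apartment if and only if the closure of $f(K^\#)$ in $X$ is complete.*

**Corollary C.** *In (1)–(3), let $S$ satisfy one of the conditions of Theorem A.*

*(1) If $X$ is complete, then $S$ lies in an apartment.*

*(2) If $S$ is compact, then it lies in an apartment of any given atlas, whether or not $X$ is complete.*

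*(3) Suppose $S$ lies in an apartment. Let $x\in S$, and let $\mathfrak a$ be an apartment of the tangent cone $T_xX$ containing $\operatorname{Log}_xS$. Then some apartment $A\supset S$ has $T_xA=\mathfrak a$.*

*(4) If $n\ge2$ and $X$ is not complete, then $X$ contains an isometric copy of the closed convex set $\{(s,t)\in\mathbb R^2:s>0,\ st\ge1\}$ which lies in no apartment.*

The theorem of [AHL] is parts (1) and (3) for convex $S$ under hypothesis (a). Theorem B answers the question in [AHL, Remark 1.1]. In particular, bounded complete flat convex sets always lie in apartments. For $n\geq 2$, the same holds for all complete flat convex sets exactly when $X$ is complete.

**Theorem D.** *Every spherical building of rank $n$, and every Euclidean building of dimension $n$ with any atlas, has Helly number at most $n+2$. (For non-discrete buildings, read "points" for "simplices".) Every thick spherical building of type $D_n$, $n\ge4$, has Helly number $n+1$. Every thick spherical building of type $E_6$ has Helly number $7$.*

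The type $A$ results quoted above show that the number $n+2$ in Theorem A is optimal for every $n$.

## 2. Standard facts

None of the following facts requires completeness. A *Weyl polyhedron* is a finite intersection of half-spaces $\{\alpha\le c\}$ with $\alpha$ a root.

**(F1)** $X$ is CAT(0). Every flat lies in an apartment, and the apartments are exactly the $n$-dimensional flats ([Par, §2], [Kr, Theorem 2.1]).

**(F2)** For charts $g,h$, the set $g^{-1}(h(V))$ is a Weyl polyhedron, and on it $g=h\circ w$ for some $w\in W\ltimes V$. The second statement is an axiom. For the first, see [KL, Corollary 4.4.6] and embed $X$ in a complete building of the same type [Str, Lemma 4.4]. In particular, an apartment containing $g(Y)$ has a chart that agrees with $g$ on $Y$.

**(F3)** The space of directions $\Sigma_xX$ is a spherical building whose chambers are the germs of sectors with tip $x$. Such a germ and a chamber at infinity lie in a common apartment [Par, Proposition 1.8]. Hence, if the initial direction of a ray from $x$ lies in a chamber $c$ of $\Sigma_xX$, the ray lies in a sector with germ $c$. Two sectors with tip $x$ and opposite germs lie in an apartment [Par, Proposition 1.12].

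**(F4)** For every $y\in X$, each apartment is covered by finitely many sectors with tip $y$ [BSS, property (FCa)].

**(F5)** A closed convex subset of a spherical building that embeds isometrically in a unit sphere lies in an apartment [KL, Proposition 3.9.1]. The Euclidean cone over a spherical building is a Euclidean building, and its apartments are the cones over the spherical apartments. This applies to the cone $T_xX$ over $\Sigma_xX$.

**(F6)** For a flat $E$, let $P(E)$ be the union of the apartments containing $E$. If $N=g(\{\alpha=c\})$ is a wall, then $P(N)$ is convex and splits isometrically as $N\times T_N$. The slices $N\times\{t\}$ are the walls parallel to $N$. The *wall tree* $T_N$ is an $\mathbb R$-tree in which any two points lie on a line ([Str, §2.1.3]; compare [KL, §4.8]).

The map $\operatorname{Log}_x:X\to T_xX$ is $1$-Lipschitz. It preserves distances on every flat convex set containing $x$.

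Call a unit vector $v$ of a linear subspace $L\subset V$ *generic* if every root vanishing on $v$ vanishes on $L$. A root that is bounded above on a line vanishes on its direction. So (F2) gives, for generic $v$ and any chart $g$:

$$\text{an apartment containing }g(p+\mathbb Rv)\text{ contains }g(p+L).\tag{2.1}$$

## 3. Polyhedra and partial charts

The next proof uses the facet-removal and gluing idea of [AHL, §4]. We carry the tangent condition through the induction, and we do not use completeness.

**Proposition 3.1.** *Let $P\subset X$ be isometric to a closed convex polyhedron. Let $x\in P$, and let $\mathfrak a$ be an apartment of $T_xX$ containing $\operatorname{Log}_xP$. Then some apartment $A\supset P$ has $T_xA=\mathfrak a$.*

Such an $\mathfrak a$ always exists by (F5). Thus every flat polyhedron lies in an apartment, and so does every finite subset of a flat convex set.

*Proof.* We use induction on $\dim P$ and, for fixed dimension, on the number of facets.

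Suppose $P$ has no facets. By (F1), $P=g(L)$ and $x=g(0)$ for a chart $g$ and a linear subspace $L$. If $L\ne0$, take a generic $v\in L$. Choose opposite chambers $c_\pm$ of the spherical apartment underlying $\mathfrak a$ which contain the directions of the rays $g(\pm\mathbb R_{\ge0}v)$. By (F3), these rays lie in sectors with germs $c_\pm$, and the two sectors lie in an apartment $A$. Opposite chambers lie in a unique spherical apartment, so $T_xA=\mathfrak a$. By (2.1), $P\subset A$. If $L=0$, use any two opposite chambers of $\mathfrak a$.

Now let $F$ be a facet of $P$. If $x\in F$, put $(x',\mathfrak a')=(x,\mathfrak a)$. Otherwise choose $x'\in F$ and an apartment $\mathfrak a'$ of $T_{x'}X$ containing $\operatorname{Log}_{x'}P$. By induction, some apartment $A'\supset F$ has $T_{x'}A'=\mathfrak a'$.

Let $P',F'\subset\mathfrak a'$ be the images of $P,F$ under $\operatorname{Log}_{x'}$. In the affine hull of $P'$, delete the inequality of the facet $F'$. This gives a polyhedron $Q'=P'\cup R'$ with fewer facets, where $R'$ is closed and convex and $P'\cap R'=F'$.

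Define $s:Q'\to X$ as the inverse of $\operatorname{Log}_{x'}|_P$ on $P'$, and as the inverse of $\operatorname{Log}_{x'}|_{A'}$ on $R'$. The two definitions agree on $F'$. The map $s$ is isometric on both pieces and $Q'$ is convex, so $s$ is $1$-Lipschitz. It has the $1$-Lipschitz left inverse $\operatorname{Log}_{x'}$, so it is isometric.

Thus $Q=s(Q')$ is a flat polyhedron containing $P$, of the same dimension and with fewer facets. We have $\operatorname{Log}_xQ\subset\mathfrak a$. This holds by construction if $x\in F$, and otherwise because $Q$ and $P$ coincide near $x$. Apply the induction hypothesis to $Q$. ∎

**Lemma 3.2.**

*(1) Let $C\subset X$ be nonempty and convex, and suppose each finite subset of $C$ lies in an apartment. Then every partial chart with image in $C$ extends to one with image $C$. In particular, $C$ is flat.*

*(2) Every partial chart on $K$ extends uniquely to a partial chart on $K^\#$.*

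*(3) A partial chart with image in an apartment extends to a chart.*

*Proof.* Let $f:K\to X$ be the given partial chart, and choose a finite set $Y\subset K$ with the same affine hull as $K$. An isometric embedding of $K$ in $V$ is affine, so it is determined by its values on $Y$.

(1) Choose a finite set $F_0\subset C$ containing $f(Y)$ whose convex hull has the largest possible dimension. By (F2), there is a chart $g_0$ whose image contains $F_0$ and which agrees with $f$ on $Y$. Likewise, each finite $F$ with $F_0\subset F\subset C$ lies in the image of a chart $g_F$ with $g_F^{-1}=g_0^{-1}$ on $F_0$.

By maximality of the dimension, an isometric embedding of $\operatorname{conv}F$ in $V$ is determined by its values on $F_0$. So the maps $g_F^{-1}|_{\operatorname{conv}F}$ patch to an isometric embedding $\varphi:C\to V$. Its inverse is a partial chart. The map $\varphi\circ f$ fixes $Y$, so it is the identity on $K$. The last assertion follows by starting from a one-point partial chart.

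(2) Suppose two charts $g,h$ agree on a nonempty finite set $F$. By (F2), $g=h\circ w$ on $F^\#$, where $w$ fixes $F$ pointwise. The fixed space of an element of a finite reflection group is an intersection of reflecting hyperplanes. Hence the fixed set of $w$ is a Weyl polyhedron, and it contains $F^\#$. So $g=h$ on $F^\#$. Since $K^\#$ is the directed union of the sets $F^\#$ over finite $F\subset K$, existence and uniqueness follow.

(3) The apartment has a chart $g$ that agrees with $f$ on $Y$. Then $g^{-1}\circ f$ is the identity on $K$. ∎

## 4. Proof of Theorem A

Proposition 3.1 and Lemma 3.2(1) give (a)⇒(e). The implications (e)⇒(d), (a)⇒(b) and (a)⇒(c) are immediate. It remains to deduce (a) from each of (d), (c) and (b).

### 4.1. The test on $n+2$ points

**Lemma 4.1.** *If a $1$-Lipschitz map $\varphi:X\to\mathbb R^m$ preserves distances on $S$, then $\operatorname{conv}S$ is flat.*

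*Proof.* By Zorn's lemma, there is a maximal set $S'\supset S$ on which $\varphi$ preserves distances. Let $y,z\in S'$ and $p\in[y,z]$. Then $\varphi(p)$ is the corresponding point of $[\varphi(y),\varphi(z)]$. For $w\in S'$, the CAT(0) inequality gives
$$d(w,p)\le|\varphi(w)-\varphi(p)|\le d(w,p).$$
So $p\in S'$. Hence $S'$ is convex, and $\varphi$ embeds it isometrically. ∎

*Proof of (d)⇒(a).* We use a Radon partition. A lattice version of Radon's theorem plays a similar role in [KKMT].

Choose $x_0,\dots,x_k\in S$ that are affinely independent in some apartment, with $k\le n$ maximal. Identify their convex hull $\Delta$ with a simplex in $\mathbb R^k$.

Any $y\in S$ lies in an apartment together with $\Delta$. By maximality of $k$, it is there an affine combination $\sum\lambda_ix_i$. Let $\bar y\in\mathbb R^k$ be the same combination. Then
$$d(y,q)=|\bar y-q|\quad\text{for all }q\in\Delta.\tag{4.1}$$

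We claim that $d(y,z)=|\bar y-\bar z|$ for $y,z\in S$. If all $\lambda_i\ge0$, then $y\in\Delta$ and this is (4.1) for $z$. Otherwise let $I=\{i:\lambda_i<0\}$, so that $1\le|I|\le k$. Put
$$\mu=\sum_{i\in I}|\lambda_i|,\qquad t=\frac1{1+\mu},\qquad q=\frac1\mu\sum_{i\in I}|\lambda_i|x_i,\qquad p=t\sum_{i\notin I}\lambda_ix_i.$$
Then $p,q\in\Delta$, and $p$ is the point $ty+(1-t)q$ of the geodesic $[q,y]$.

By (d), some apartment contains $y$, $z$ and the $x_i$ with $i\in I$. It contains $q$ and $p$, so
$$d(z,p)^2=t\,d(z,y)^2+(1-t)\,d(z,q)^2-t(1-t)\,d(y,q)^2.$$
The same identity holds for $\bar z,\bar y,p,q$ in $\mathbb R^k$. By (4.1), all terms other than the one involving $d(z,y)$ agree. Since $t>0$, the claim follows.

Let $o$ be a relative interior point of $\Delta$. Compose $\operatorname{Log}_o$ with the nearest-point projection of $T_oX$ onto the flat $T_o\Delta\cong\mathbb R^k$. This map is $1$-Lipschitz and sends each $y\in S$ to $\bar y-o$. Lemma 4.1 applies. ∎

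### 4.2. Branching and topology

A *cell* is a nonempty compact convex subset of $C$ that lies in an apartment. Let $k\le n$ be the largest dimension of a cell. By (F4):

$(*)$ If $D$ is a cell and $y\in C$, then $D$ is a finite union of cells $D_i$ such that each $\operatorname{conv}(D_i\cup\{y\})$ is a cell.

**Lemma 4.2.** *If $C$ is not flat, there are a $k$-dimensional cell $D$, a relative interior point $p$ of $D$, a point $y\in C\setminus\{p\}$, and distinct points $q,q'\in D$, such that $p\in[y,q]\cap[y,q']$ and $d(p,q)=d(p,q')$.*

*Proof.* Let $D$ be a $k$-dimensional cell, identified with a convex body in $\mathbb R^k$, and let $y\in C$. In $(*)$ we may discard the $D_i$ of dimension less than $k$, since the union of the others is closed and dense in $D$.

By maximality of $k$, each $\operatorname{conv}(D_i\cup\{y\})$ has dimension $k$. So there are points $y_i\in\mathbb R^k$ with $d(y,q)=|q-y_i|$ for $q\in D_i$.

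By the CAT(0) inequality, the function $d(y,q)^2-|q|^2$ is convex on $D$. It is affine on each $D_i$, so it is the maximum of these affine functions. Therefore
$$d(y,q)=\max_i|q-y_i|\quad\text{for all }q\in D.\tag{4.2}$$

Suppose the $y_i$ are not all equal. Each of them realises the maximum somewhere in the interior of $D$, and this interior is connected. So at some interior point $p$ the maximum is realised by two points $y_i\ne y_j$. In particular, $p\neq y$. For small $t>0$ put
$$q=p+t(p-y_i),\qquad q'=p+t(p-y_j).$$
By (4.2), $d(y,q)\ge|q-y_i|=d(y,p)+d(p,q)$, and likewise for $q'$. These are the required points.

Otherwise, for every $k$-dimensional cell $D$ and every $y\in C$, there is a unique $y_D\in\mathbb R^k$ with $d(y,q)=|q-y_D|$ on $D$. Fix $D$, and let $y,z\in C$. Choose a $k$-dimensional cell $D_1\subset D$ such that $D'=\operatorname{conv}(D_1\cup\{y\})$ is a cell. Embed $D'$ in $\mathbb R^k$ so as to extend the embedding of $D_1$.

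A point of $\mathbb R^k$ is determined by its distances to the points of $D_1$. So this embedding sends $y$ to $y_D$, and $z_{D'}=z_D$. Hence $d(y,z)=|y_D-z_D|$. Thus $C$ is flat, contrary to the hypothesis. ∎

The lemma proves (c)⇒(a).

*Proof of (b)⇒(a).* Suppose $C$ is not flat, and take $D,p,y$ as in Lemma 4.2. Geodesics in $D$ do not branch, so no initial segment of $[p,y]$ lies in $D$. Hence $D$ is not a neighbourhood of $p$ in $C$.

Let $U$ be a neighbourhood of $p$ in $C$ that is homeomorphic to a convex subset of $\mathbb R^m$ with nonempty interior. That interior is dense in the convex set. So there is a homeomorphism $h:\mathbb R^m\to O$ onto an open subset $O$ of $C$. We show that $m\le k$.

Take an $m$-simplex $\sigma\subset\mathbb R^m$, triangulate it finely, and order the vertices. Define $h':\sigma\to C$ to agree with $h$ on the vertices. On each simplex, define it inductively as the geodesic cone from the image of the last vertex over the map on the opposite face. This map is continuous. By $(*)$ and induction, $h'(\sigma)$ is a finite union of cells.

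Balls in $X$ are convex, so $h'$ tends uniformly to $h|_\sigma$ as the mesh tends to zero. For a fine enough triangulation, $h'(\sigma)\subset O$ and $h^{-1}\circ h'$ is uniformly close to the identity. By degree theory, $h'(\sigma)$ then contains a nonempty open subset of $O$. By Baire's theorem, so does one of the finitely many cells. Invariance of domain gives $m\le k$.

A small open $k$-ball about $p$ in $D$ lies in $U$, so it embeds in $\mathbb R^m$. By invariance of domain, $m=k$ and this ball is open in $U$. So $D$ is a neighbourhood of $p$ in $C$, a contradiction. ∎

## 5. Proof of Theorem B

### 5.1. Parallel sets

The radius $\kappa\delta$ in the next lemma does not depend on the charts. This uniformity will let us enlarge a flat set that lies in no single apartment.

**Lemma 5.1.** *Let $L\subset V$ be a linear subspace. There is $\kappa=\kappa(L)\in(0,1]$ such that the following hold for every chart $h$, every $p\in V$ and $E=h(p+L)$.*

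*(1) $P(E)$ is closed in $X$.*

*(2) If a chart $g$ agrees with $h$ on the disc $\{q\in p+L:|q-p|\le\delta\}$, then $g(z)\in P(E)$ whenever $|z-p|<\kappa\delta$.*

*Proof.* If $L=0$, then $P(E)=X$. Otherwise choose a generic $v\in L$, and let $\kappa$ be the least positive value of a root on $v$. Put $\ell(t)=h(p+tv)$, and consider the Busemann functions
$$b_\pm(y)=\lim_{t\to\infty}\big(d(y,\ell(\pm t))-t\big).$$
The triangle inequality gives $b_++b_-\ge0$. We claim that
$$P(E)=\{b_++b_-=0\},\tag{5.1}$$
which proves (1).

The sum vanishes on every apartment containing $E$. Conversely, suppose it vanishes at $y$. By (F3), there are rays $r_\pm$ from $y$ asymptotic to the two ends of $\ell$. Then
$$d(r_-(t),r_+(t))\ge b_+(r_-(t))-b_+(r_+(t))\ge-b_-(r_-(t))-b_+(r_+(t))=2t.$$
So the two rays form a line parallel to $\ell$. The two lines bound a flat strip [BH, II.2.13], which lies in an apartment by Proposition 3.1. By (2.1), this apartment contains $E$. This proves (5.1).

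For (2), put $u=z-p$. Every root that is positive on $v$ is positive on $\delta v+u$. So these two vectors lie in a common closed Weyl chamber $D$. The sector $Q=g(p-\delta v+D)$ has tip $x=\ell(-\delta)$, and it contains $g(z)$ and $\ell([-\delta,0])$.

Choose an apartment of $\Sigma_xX$ containing the germ of $Q$ and the direction of the ray $\ell((-\infty,-\delta])$. This direction is antipodal to a point of the germ, so it lies in the opposite chamber of that apartment. By (F3), $Q$ and the ray lie in one apartment of $X$.

Computing in that apartment gives $b_-(g(z))=\langle u,v\rangle$. Symmetrically, $b_+(g(z))=-\langle u,v\rangle$. Now apply (5.1). ∎

### 5.2. Proof of B(1)

By Proposition 3.1 and Lemma 3.2(1), the union of a chain of flat convex sets is flat. So every flat convex set lies in a maximal one, $M$. By Lemma 3.2(1), the given partial chart extends to a partial chart $f:K\to X$ with image such an $M$.

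Maximality has three consequences.

- **(i)** $K=K^\#$, by Lemma 3.2(2).
- **(ii)** $M$ is closed in $X$, because its closure is flat and convex.
- **(iii)** If $F\cup\{y\}$ lies in an apartment for every finite $F\subset M$, then $y\in M$. Indeed, $\operatorname{conv}(M\cup\{y\})$ is then flat by Lemma 3.2(1).

**Step 1: $K$ has nonempty interior.** Let $p$ be a relative interior point of $K$, and let $p+L$ be the affine hull of $K$. Choose a finite $F_0\subset K$ whose convex hull contains a disc of radius $\delta>0$ about $p$ in $p+L$. Let $g$ be a chart agreeing with $f$ on $F_0$.

Suppose $L\ne V$, and choose $z\notin p+L$ with $|z-p|<\kappa(L)\delta$. For a finite set $F$ with $F_0\subset F\subset K$, let $h$ be a chart agreeing with $f$ on $F$. Lemma 5.1(2) gives an apartment containing $g(z)$ and $h(p+L)\supset f(F)$.

By (iii), $g(z)\in M$. But then $M$ contains $g(\operatorname{conv}(F_0\cup\{z\}))$, which has dimension $\dim L+1$. This is a contradiction.

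**Set-up for Steps 2 and 3.** Put $c_\alpha=\sup_K\alpha$. By (i), $K$ is defined by one inequality for each root with $c_\alpha<\infty$. The inequality is $\alpha\le c_\alpha$ if the supremum is attained, and $\alpha<c_\alpha$ otherwise.

So $\overline K$ is an $n$-dimensional Weyl polyhedron. Let $\Psi$ be the set of roots that define its facets. Then
$$\operatorname{int}K=\{p:\alpha(p)<c_\alpha\text{ for all }\alpha\in\Psi\}.$$
It suffices to show that each $\alpha\in\Psi$ fails to attain $c_\alpha$ on $K$ and is incomplete.

Fix $\alpha\in\Psi$. Put $L=\ker\alpha$, and let $\nu$ be the unit vector with $\alpha(\nu)=1$. Let $q$ be a relative interior point of the facet defined by $\alpha$. The inequalities of all other roots are strict at $q$. Choose $\delta>0$ such that they are strict on the ball of radius $4\delta$ about $q$. Put
$$\varepsilon=\kappa(L)\delta/2,\qquad p=q-\varepsilon\nu.$$
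The segment $[p,q)$ and the disc $B$ of radius $\delta$ about $p$ in $p+L$ lie in $\operatorname{int}K$. Choose a finite $F_0\subset K$ whose convex hull contains $B$.

**Step 2: $\alpha$ does not attain $c_\alpha$.** Suppose it does. Then $q\in K$. Fix a chart $g$ agreeing with $f$ on $F_0\cup\{q\}$, and put $z=q+\frac\varepsilon2\nu$.

Let $F\subset K$ be a finite set containing $F_0\cup\{q\}$. Choose a chart $h$ agreeing with $f$ on $F$, and put $N=h(p+L)$. By Lemma 5.1(2), the geodesic $g([p,z])$ lies in $P(N)=N\times T_N$. It begins with $h([p,q])$, which is orthogonal to $N$. So it equals $\{f(p)\}\times\sigma$ for a segment $\sigma\subset T_N$.

The half-apartment $h(\{\alpha\le c_\alpha\})$ equals $N\times\rho$ for a ray $\rho\subset T_N$. Orient $\rho$ by increasing $\alpha$. Its final segment of length $\varepsilon$ is then the initial segment of $\sigma$. So $\rho\cup\sigma$ is a local geodesic in a tree, and hence a ray.

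Thus $N\times(\rho\cup\sigma)$ is a flat half-space containing $f(F)$ and $g(z)$. It lies in an apartment by Proposition 3.1. Since $F$ was arbitrary, (iii) gives $g(z)=f(z')$ for some $z'\in K$.

The geodesic from $f(p)$ to $f(z')$ passes through $f(q)$ and has length $3\varepsilon/2$. So $z'=z$. This contradicts $\alpha(z)>c_\alpha$.

**Step 3: $\alpha$ is incomplete.** Fix a chart $h$ agreeing with $f$ on $F_0$, and put $N=h(p+L)$. For $0\le t<\varepsilon$, apply Lemma 5.1(2) to a chart agreeing with $f$ on $F_0\cup\{p+t\nu\}$. This shows that the geodesic $t\mapsto f(p+t\nu)$ lies in $N\times T_N$.

This geodesic is orthogonal to $f(B)$, which is a neighbourhood of $f(p)$ in $N$. So it lies in $\{f(p)\}\times T_N$. If $T_N$ were complete, it would converge in $X$ as $t\to\varepsilon$. By (ii) the limit would lie in $M$, forcing $q\in K$. This contradicts Step 2. ∎

### 5.3. Proof of B(3)

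For nonempty convex $K$ we have
$$\overline{K^\#}=\{p:\alpha(p)\le\sup\nolimits_K\alpha\text{ for every root }\alpha\}.\tag{5.2}$$
Indeed, if $o\in K$ and $p$ lies in the right-hand side, then $[o,p)\subset K^\#$.

If the closure of $f(K^\#)$ is complete, it is isometric to the polyhedron (5.2). It then lies in an apartment by Proposition 3.1.

Conversely, suppose $f(K)$ lies in an apartment. By Lemma 3.2(2) and (3), $f$ agrees with a chart $g$ on $K^\#$. The closure of $f(K^\#)$ is then $g(\overline{K^\#})$, which is complete. ∎

### 5.4. Proof of B(2)

Suppose the condition on roots holds, and let $f:K\to X$ be a partial chart. Extend it to an open polyhedron $\Omega=\{\alpha<c_\alpha\text{ for all }\alpha\in\Psi\}$ as in B(1). Each $\alpha\in\Psi$ is incomplete and bounded above on $K$. So it has a maximum $m_\alpha$ on $K$, and $m_\alpha<c_\alpha$.

The closed polyhedron $P=\{\alpha\le m_\alpha\text{ for all }\alpha\in\Psi\}$ satisfies $K\subset P\subset\Omega$. By Proposition 3.1, $f(P)$ lies in an apartment.

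Conversely, suppose an incomplete root $\alpha$ has a finite supremum $c$ on $K$ that is not attained. Choose a wall $N=g(\ker\alpha)$ whose tree $T_N$ is incomplete. Let $o\in T_N$ be the point representing $N$.

The completion of $T_N$ is an $\mathbb R$-tree. For a point $\omega$ of the completion outside $T_N$, the half-open segment $[o,\omega)$ lies in $T_N$. Extend it backwards by one half of a line through $o$. This gives a geodesic $\gamma:(-\infty,c)\to T_N$ with no limit at $c$, and with $\gamma(t_1)=o$ for some $t_1<c$.

With $\nu$ the unit vector satisfying $\alpha(\nu)=1$, define
$$f(q+t\nu)=(g(q),\gamma(t))\in N\times T_N\qquad(q\in\ker\alpha,\ t<c).$$

We check that $f$ is a partial chart. For $t_1<t_0<c$, extend $\gamma|_{(-\infty,t_0]}$ to a line of $T_N$. With this line in place of $\gamma$, the formula defines an isometry of $V$ onto an $n$-dimensional flat, hence onto an apartment $A$. By (F2), $A$ has a chart that agrees with this isometry on $\{\alpha=t_1\}$. The two maps are equal or differ by the reflection in that hyperplane. So the isometry is itself a chart, and it agrees with $f$ on $\{\alpha\le t_0\}$.

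Now $K^\#\subset\{\alpha<c\}$. A linear form that is bounded above on a closed polyhedron attains its supremum there. So by (5.2) there is a Cauchy sequence $p_j\in K^\#$ with $\alpha(p_j)\to c$.

The Cauchy sequence $f(p_j)$ has no limit in $P(N)$, because $\gamma$ has no limit at $c$. By Lemma 5.1(1), it has no limit in $X$. By B(3), $f(K)$ lies in no apartment. ∎

## 6. Proof of Corollary C

For (1) and (2), use Theorem A to write $\operatorname{conv}S=f(K)$ for a partial chart $f$.

(1) No root is incomplete, so B(2) applies.

(2) The set $K=\operatorname{conv}f^{-1}(S)$ is compact. By B(2) and Lemma 3.2(3), $f$ extends to a chart $g$. If $v\in V$ is a large enough multiple of a regular vector, then $K\subset\{v,-v\}^\#$. Any atlas has an apartment through $g(v)$ and $g(-v)$. By (F2), this apartment contains $g(K)$.

(3) Let $A_0\supset S$ be an apartment. By (F2) for the building $T_xX$, the set $T_xA_0\cap\mathfrak a$ is a polyhedron. Its preimage in $A_0$ under $\operatorname{Log}_x$ is a flat polyhedron containing $S$. Apply Proposition 3.1.

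(4) By Struyve's theorem, there is an incomplete root $\alpha$. Take unit vectors $\nu,e$ with $\alpha(\nu)=1$ and $\alpha(e)=0$. On $K=\{-s\nu+te:s>0,\ st\ge1\}$, the root $\alpha$ has supremum $0$, which is not attained. Apply B(2). ∎

## 7. Proof of Theorem D

An apartment contains a simplex if and only if it contains its barycentre. So the bound $n+2$ follows from Theorem A and Corollary C(2), applied to the Euclidean building itself or to the cone over the spherical building.

Now let $\mathcal B$ be a thick spherical building of type $D_n$ with $n\geq4$, or of type $E_6$ with $n=6$. Let $X$ be its cone, with tip $o$. In this section we identify $V$ with its dual and scale the roots to have squared length $2$.

**Lemma 7.1.** *Among any $n+1$ vectors of $V$, there are a subfamily $T$ of $n-1$ vectors and a further member $y$ such that every root vanishing on $T$ vanishes on $y$.*

*Proof.* This is clear if some $n$ of the vectors are linearly dependent. It is also clear if some $n-1$ of them span a hyperplane that is not the kernel of a root. Suppose neither happens.

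After multiplying the vectors $x_0,\dots,x_n$ by nonzero scalars, we may assume $\sum x_i=0$. For $i\ne j$, let $\lambda_{ij}$ be the linear form equal to $1$ on $x_i$, to $-1$ on $x_j$, and to $0$ on the other vectors. Each $\lambda_{ij}$ is proportional to a root, and $\lambda_{ij}+\lambda_{jk}=\lambda_{ik}$.

In a simply laced root system, three distinct coplanar root lines meet at angles of $60^\circ$. So the triangle with sides $\lambda_{ij},\lambda_{jk},\lambda_{ik}$ is equilateral. Hence all $\lambda_{ij}$ have the same length, and after a common rescaling they are roots. Then $\lambda_{01},\dots,\lambda_{0n}$ are $n$ roots with pairwise inner products $1$. We show that no such roots exist.

In $E_6$, their Gram determinant would be $7$. But every full-rank sublattice of the $E_6$ lattice has determinant $3m^2$, where $m$ is its index.

In $D_n$, regard a root $\pm e_i\pm e_j$ as a two-element subset of $\{\pm e_1,\dots,\pm e_n\}$. Roots with inner product $1$ give intersecting subsets. Four or more distinct pairwise intersecting two-element sets have a common element, say $\pm e_1$. The remaining elements of the $n$ subsets must then have distinct indices in $\{2,\dots,n\}$, which is impossible. ∎

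**Upper bound.** By the general bound, it suffices to show that $n+2$ points of $X$ lie in an apartment whenever any $n+1$ of them do. Every apartment contains $o$, by (F5).

Apply Lemma 7.1 to $n+1$ of the points, in a chart sending $0$ to $o$. The $n+2$ points then consist of $T$, $y$ and two more points $u,v$. Let $p$ be a relative interior point of $\operatorname{conv}(T\cup\{o\})$.

Work in the same chart. A root that does not vanish on $T$ is strictly smaller at $p$ than its maximum on $T\cup\{o\}$. A root that vanishes on $T$ vanishes on $[p,y]$. So an initial segment of $[p,y]$ lies in $(T\cup\{o\})^\#$. By (F2), this segment lies in every apartment containing $T$.

Choose an apartment $A\supset T\cup\{u,v\}$. By the previous paragraph, $\operatorname{Log}_p$ maps all $n+2$ points into $T_pA$. Any two of the points lie in an apartment together with $T$, and hence with $p$. So $\operatorname{Log}_p$ preserves their mutual distances.

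Compose $\operatorname{Log}_p$ with the nearest-point projection onto $T_pA$. By Lemma 4.1, the $n+2$ points have flat convex hull. By Proposition 3.1, they lie in an apartment.

**Lower bound.** Some simplex $\tau$ of $\mathcal B$ has a link of type $A_{n-1}$. This link is the flag complex of an $n$-dimensional vector space over a division ring. Take $n+1$ lines in general position. Any $n$ of them lie in an apartment of the link, but all $n+1$ do not.

The apartments of the link are exactly the links of $\tau$ in the apartments containing $\tau$. So joining each of the $n+1$ vertices with $\tau$ shows that the Helly number is at least $n+1$. ∎
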